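\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\tE}{{\tilde{\mathcal E}}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\id}{{\operatorname{id}}}
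\newcommand{\Sch}{{\mathbf{Sch}}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\SH}{{\mathcal{SH}}}
\newcommand{\MGL}{{\operatorname{MGL}}}
\newcommand{\KGL}{{\operatorname{KGL}}}
\newcommand{\kgl}{{\operatorname{kgl}}}

\begin{document}
\title[The exact range of the comparison with algebraic cobordism]{Effective covers and the exact range of the comparison with algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sE$ be a Landweber exact motivic spectrum over a field, with coefficient ring $R$ and effective cover $f_0\sE$. Levine proved in characteristic zero that the map of Borel-Moore homology theories $\MGL'_{*,*}\otimes_\L R_{\ge0}\to (f_0\sE)'_{*,*}$ is bijective in the bidegrees $(2b,b)$. We show that over any field it is bijective in bidegree $(a,b)$ for $a\le\max(2b,b+3)$ and injective for $a\le\max(2b,b+10)$, and that no bidegree can be added to either range. More generally, we find the exact ranges for every even theory in terms of its coefficients; this gives a converse to the motivic Landweber exact functor theorem. On the line $a=2b$ we give necessary and sufficient conditions for the comparison map to be bijective. Over an infinite perfect field, we show that this property passes from any theory to its effective covers.
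\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $k$ be a field and let $\sE\in\SH(k)$ be an oriented ring spectrum, or more generally a spectrum on which $\MGL$ acts up to phantom maps. The coefficients $N=\pi_{2*,*}\sE$ form a graded module over the Lazard ring $\L$, and the action gives a {\em comparison map}
\[
\vartheta_\sE(X):\MGL'_{*,*}(X)\otimes_\L N\to \sE'_{*,*}(X)
\]
on the Borel-Moore homology of each quasi-projective $k$-scheme $X$. For $X$ smooth of dimension $d$, the group $\sE'_{a,b}(X)$ is the cohomology group $\sE^{2d-a,d-b}(X)$. We ask for which $\sE$, and in which bidegrees $(a,b)$, this map is an isomorphism.

For the Landweber exact spectra of Naumann-Spitzweck-{\O}stv{\ae}r \cite{NSO}, it is an isomorphism in all bidegrees. For other theories, the comparison theorems concern the {\em geometric part}, that is, the line $a=2b$. In characteristic zero, $\MGL'_{2*,*}$ is the algebraic cobordism $\Omega_*$ of Levine-Morel \cite{LevineComparison,LevineMorel}. After Dai-Levine \cite{DaiLevine} had treated connective $K$-theory $\kgl=f_0\KGL$, Levine \cite[corollary 6.3]{Levine} proved that $\vartheta$ is bijective on the geometric part for the effective cover $f_0\sE$ of any Landweber exact $\sE$. Levine-Tripathi \cite{LT} did the same for quotients and localizations of $\MGL$. The last two results assume characteristic zero and rest on a sufficient condition, geometric Landweber exactness.

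Our main result determines the whole range in which Levine's theorem holds (corollary~\ref{cor:main}). For any field $k$ and any Landweber exact $\sE$, the map $\vartheta_{f_0\sE}(X)$ is
\[
\text{bijective for } a\le\max(2b,\,b+3),\qquad \text{injective for } a\le\max(2b,\,b+10).
\]
For $\kgl$, surjectivity fails in {\em every} bidegree outside the first range, and injectivity fails in every bidegree outside the second. The counterexamples are smooth rational varieties over rational function fields over $k$.

The numbers 3 and 10 come from a general formula. Let $I(p,n)\subset\L$ be Landweber's invariant prime ideals, and let $\delta_s(N)$ be the infimum of the degrees in which some $\Tor_s^\L(\L/I(p,n),N)$ is non-zero. Thus $\delta_1(N)$ is the first degree in which Landweber's conditions fail. We consider a class of {\em even} theories (definition~\ref{def:even}), which contains all the examples above and is stable under effective covers. For each even theory, the exact range of surjectivity is $a\le\max(2b,b+\delta_1(N))$ and the exact range of injectivity is $a\le\max(2b,b+\delta_2(N))$ (theorem~\ref{thm:range}). Here ``exact'' refers to $k$ together with its rational function fields. Over one particular field, such as $\mathbb C$, the range may be larger, and we do not determine it. Over each single field we do obtain a converse to the exact functor theorem: an even theory whose comparison map is surjective on one line $a=2b+c$, $c\ge1$, has Landweber exact coefficients (corollary~\ref{cor:converse}).

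On the geometric part we remove the hypothesis of Landweber exactness. For a Tate spectrum $\sE$, the comparison map is bijective on this part if and only if $\pi_{a,b}\sE=0$ for $a<2b$. For arbitrary $\sE$ over a perfect field, a weakening of geometric Landweber exactness is necessary and sufficient (theorem~\ref{thm:criterion}). If $k$ is infinite and perfect, bijectivity on the geometric part for $\sE$ implies the same for every $f_q\sE$, with no further assumption (theorem~\ref{thm:cover}).

We use several known ideas. The cell structures of \S\ref{sec:cell} are instances of Bondarko's weight towers \cite{Bondarko} and are closely related to the Chow $t$-structure of \cite{BKWX}; corollary~\ref{cor:Tate} is a formal consequence of this point of view. The topological model for our spectral sequence is that of Conner-Smith \cite{ConnerSmith}. We bound its $E^2$-term by combining Landweber's filtration theorem with the two vanishing lines $a=2b$ and $a=b$ of $\MGL'_{*,*}$. For the counterexamples we realize $\L/I(p,n)$ as a direct summand of $\Omega_*(X)$ generated by a zero-cycle, on a variety whose compactification and boundary both have free cobordism. The manipulation of the $p$-series used there goes back to Conner-Floyd \cite{ConnerFloyd}; see also Totaro \cite{Totaro}. In positive characteristic we rely on the integral Hopkins-Morel isomorphism from the preprint of Bachmann-Hopkins \cite{BH}.

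In \S\ref{sec:weak} we set up the comparison map and reduce its study to structured modules. The spectral sequence is constructed in \S\ref{sec:cell}, and \S\ref{sec:even} treats even theories and effective covers. The algebra is in \S\ref{sec:Landweber} and the examples are in \S\ref{sec:generic}. The main results are proved in \S\ref{sec:comp}.

\medskip
\noindent{\em Notation and conventions}. $\Sch/k$ is the category of quasi-projective $k$-schemes and $\Sm/k$ the subcategory of smooth ones. We regard $\SH(k)$ as a stable $\infty$-category. A {\em module} is a module over the $E_\infty$-ring $\MGL$. A spectrum is {\em Tate} if it lies in the localizing subcategory generated by the spheres $\Sigma^{a,b}\mS$; for instance, $\MGL$ is Tate. We write $f_q$ for the $q$-effective cover and $\sE_K$ for the pull-back of $\sE$ to a field $K$. A {\em rational function field} over $k$ is a field $k(t_1,\ldots,t_r)$.

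The {\em Chow degree} of $(a,b)$ is $a-2b$. For a bi-graded group $M$ we put $M_{[c]}=\bigoplus_bM_{2b+c,b}$. This is graded by $b$, and the unqualified word ``degree'' refers to this grading.

We grade $\L=\Z[x_1,x_2,\ldots]$ homologically, with $\deg x_i=i$. For a graded $\L$-module $N$, $N_{\ge q}$ is its part in degrees $\ge q$; thus our $R_{\ge0}$ is the ring $R_0$ of \cite{Levine}. All $\Tor$ groups are taken over $\L$. For a prime $p$, let $v_n\in\L_{p^n-1}$ be the coefficient of $t^{p^n}$ in the $p$-series $[p](t)$, and let $I(p,n)=(v_0,\ldots,v_{n-1})$. The sequence $v_0=p,v_1,\ldots$ is regular, the ideals $I(p,n)$ are invariant, and $[p](t)\equiv v_nt^{p^n}$ modulo $(I(p,n),t^{p^n+1})$.

\section{Weak $\MGL$-modules and Borel-Moore homology}\label{sec:weak}
We start from the Hopkins-Morel theorem. It is proved in \cite{Hoyois} in characteristic zero, and in \cite[\S7, in particular theorems 7.2, 7.3, 7.6]{BH} in positive characteristic.

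\begin{thm}\label{thm:HM}
Let $K$ be a field. Then $\MGL_K/(x_1,x_2,\ldots)$ is the motivic cohomology spectrum $H\Z$, and the slice tower gives a strongly convergent spectral sequence
\[
H^{2q-a}(K,\Z(q-b))\otimes\L_q\Longrightarrow\pi_{a,b}\MGL_K.
\]
In particular, $\pi_{[0]}\MGL_K=\L$, and $\pi_{a,b}\MGL_K=0$ if $a<2b$ or $a<b$.
\end{thm}

For $X\in\Sch/k$ with structure morphism $g$, put $A_X=g_!\mS_X$. This is a compact object of $\SH(k)$. For any spectrum $\sE$ we set $\sE'_{a,b}(X)=[\Sigma^{a,b}A_X,\sE]$. A closed subset $Z\subset X$ gives the localization sequence
\begin{equation}\label{eqn:loc}
\cdots\to\sE'_{[c]}(Z)\to\sE'_{[c]}(X)\to\sE'_{[c]}(X\setminus Z)\xrightarrow{\partial}\sE'_{[c-1]}(Z)\to\cdots.
\end{equation}
For a point $x\in X$ whose closure $\bar x$ has dimension $d$, let $\sE'_{*,*}(x)$ be the colimit of $\sE'_{*,*}(U)$ over the non-empty open subsets $U\subset\bar x$. If $k$ is perfect, small $U$ are smooth with trivial tangent bundle, so there is an isomorphism, natural in $\sE$,
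\begin{equation}\label{eqn:point}
\sE'_{a,b}(x)\cong\pi_{a-2d,b-d}\,\sE_{k(x)}.
\end{equation}
For $\sE=\MGL$ this holds over any $k$. Indeed, a smooth $k$-scheme with a regular closed subscheme is a filtered limit of smooth pairs over the prime field, and homotopy purity passes to the limit by continuity \cite[appendix A]{Hoyois}.

We write $\Omega_*(X):=\MGL'_{[0]}(X)$ over any field, and $\Omega^*(X)=\MGL^{2*,*}(X)$ for smooth $X$. In characteristic zero this agrees with Levine-Morel cobordism \cite[theorem 3.1]{LevineComparison}; in positive characteristic it is only notation.

\begin{lem}\label{lem:vanish}
For $X\in\Sch/k$, the group $\MGL'_{[c]}(X)$ is zero for $c<0$ and is concentrated in degrees $\ge-c$. Restriction to an open subscheme is surjective on $\Omega_*$, and $\Omega_*(x)$ is a free $\L$-module of rank one for each $x\in X$.
\end{lem}

\begin{proof}
By theorem~\ref{thm:HM} and \eqref{eqn:point}, $\Omega_*(x)$ is free of rank one, and $\MGL'_{a,b}(x)=0$ if $a<2b$ or $a<b$. The rest follows from \eqref{eqn:loc} by noetherian induction.
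\end{proof}

A map of spectra is {\em phantom} if its composite with every map from a compact object is zero.

\begin{definition}
A {\em weak module} is a spectrum $\sE$ with a map $\mu:\MGL\wedge\sE\to\sE$ that is unital and associative modulo phantom maps. Its {\em coefficient module} is $N=\pi_{[0]}\sE$, and its {\em comparison map} is
\[
\vartheta_\sE(X):\MGL'_{*,*}(X)\otimes_\L N\to\sE'_{*,*}(X),\qquad m\otimes n\mapsto\mu\circ(m\wedge n).
\]
We say that $\sE$ has {\em free geometric part} if $\vartheta_\sE(X)$ is bijective in Chow degree zero for all $X\in\Sch/k$.
\end{definition}

The oriented weak commutative ring spectra of \cite{Levine} are weak modules. If $X$ is closed in a smooth $M$ of dimension $m$, the Thom isomorphism identifies $\sE'_{a,b}(X)$ with $\sE_X^{2m-a,m-b}(M)$. So $\sE'_{*,*}$ is the Borel-Moore theory of \cite{Levine,LT}, and in Chow degree zero $\vartheta_\sE$ is the map studied there. The map $\vartheta_\sE$ is defined for any compact object in place of $A_X$ and is natural in that object. In particular it is compatible with \eqref{eqn:loc}.

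\begin{rem}\label{rem:cover}
Let $\sC\subset\SH(k)$ be a localizing subcategory, generated by compact objects and stable under $\MGL\wedge-$. Let $\sE_\sC\to\sE$ be the $\sC$-cover of a weak module. The action on $\sE$ lifts uniquely to $\sE_\sC$. A map from a compact object to an object of $\sC$ factors through a compact object of $\sC$, so the lifted action is again unital and associative modulo phantom maps. This is the argument of \cite[proposition 3.1]{Levine}. It applies to $f_q\sE$ and to the Tate cover of $\sE$.
\end{rem}

Let $\Gamma=\pi_{[0]}(\MGL\wedge\MGL)$ and $B=\Z[b_1,b_2,\ldots]\subset\Gamma$, with $\deg b_i=i$. The pair $(\L,\Gamma)$ is the Hopf algebroid of formal group laws and strict isomorphisms, and $\MGL\wedge\MGL$ is free over either factor on the monomials in the $b_i$ \cite[\S6]{NSO}. Hence each $\MGL'_{[c]}(X)$ is a graded $(\L,\Gamma)$-comodule. The next lemma lets us replace weak modules with modules.

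\begin{lem}\label{lem:strict}
Let $\sE$ be a weak module with coefficients $N$. Let $\tE=\MGL\wedge\sE$, a module through the first factor, and let $\tilde N=\pi_{[0]}\tE$.\\
1. The spectrum $\sE$ is a retract of $\tE$.\\
2. The map $\vartheta_\tE(X)$ is naturally isomorphic to $\id_B\otimes\vartheta_\sE(X)$.\\
3. For each graded comodule $M$, we have $\Tor_s(M,\tilde N)\cong B\otimes\Tor_s(M,N)$.\\
4. In (2) and (3), multiplication by $\beta\in B_i$ is induced by a module map $\Sigma^{2i,i}\tE\to\tE$.
\end{lem}

\begin{proof}
The composite $\sE\to\tE\to\sE$ of the unit and $\mu$ is the identity modulo a phantom map, hence an isomorphism. This proves (1).

Let $W$ be the sum of the spheres indexed by the monomials in the $b_i$. The inverse isomorphisms of right modules $W\wedge\MGL\rightleftarrows\MGL\wedge\MGL$ are given by maps $W\to\MGL\wedge\MGL$ and $\MGL\to W\wedge\MGL$. Smashing with $\sE$ and applying $\mu$ gives maps $W\wedge\sE\rightleftarrows\tE$. Both $W$ and $\MGL$ are filtered colimits of dualizable objects, so smashing with them preserves phantom maps. Our two maps are therefore inverse to each other modulo phantom maps. Thus
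\[
B\otimes\sE'_{*,*}(X)\to\tE'_{*,*}(X),\qquad \beta\otimes e\mapsto\beta\cdot e:=(\id\wedge\mu)\circ(\beta\wedge e),
\]
is bijective. In particular $\tilde N=\Gamma\otimes_\L N$. With $M=\MGL'_{*,*}(X)$, the source of $\vartheta_\tE(X)$ is
\[
(M\otimes_\L\Gamma)\otimes_\L N=(\MGL\wedge\MGL)'_{*,*}(X)\otimes_\L N=B\otimes M\otimes_\L N.
\]
By associativity, $\beta\otimes m\otimes n$ is sent to $\beta\cdot\vartheta_\sE(m\otimes n)$. This proves (2).

For any comodule $M$, the coaction gives a $\Gamma$-linear isomorphism $M\otimes_\L\Gamma\cong\Gamma\otimes_\L M=B\otimes M$. As $\Gamma$ is flat on both sides, $\Tor_s(M,\Gamma\otimes_\L N)=\Tor_s(M\otimes_\L\Gamma,N)$, and (3) follows. For (4), take the module map extending $(\id\wedge\mu)\circ(\beta\wedge\id):\Sigma^{2i,i}\sE\to\tE$.
\end{proof}

\section{The cellular spectral sequence}\label{sec:cell}
Call a spectrum $\sE$ {\em Chow connective} if $\pi_{[c]}\sE=0$ for $c<0$. Let $\sD$ be the localizing subcategory of modules generated by the $\Sigma^{a,b}\MGL$. The functor $\pi_{*,*}$ is conservative on $\sD$, objects of $\sD$ are Tate spectra, and $\tE\in\sD$ if $\sE$ is Tate. A module is {\em free} if it is a sum of modules $\Sigma^{2n,n}\MGL$.

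A {\em cell structure} on a module $\sG$ is a sequence $0=\sG^{(-1)}\to\sG^{(0)}\to\sG^{(1)}\to\cdots$ with colimit $\sG$, such that $\sG^{(s)}/\sG^{(s-1)}=\Sigma^{s,0}\sF_s$ with $\sF_s$ free. The connecting maps make $P_s=\pi_{[0]}\sF_s$ into a complex $P_\bullet$ of free graded $\L$-modules.

\begin{prop}\label{prop:ss}
1. A module $\sG$ has a cell structure if and only if it lies in $\sD$ and is Chow connective. In that case $H_0(P_\bullet)=\pi_{[0]}\sG$.\\
2. For such $\sG$ and $X\in\Sch/k$, there is a first quadrant spectral sequence of graded $\L$-modules
\[
E^2_{s,c}=H_s(\MGL'_{[c]}(X)\otimes_\L P_\bullet)\Longrightarrow\sG'_{[s+c]}(X),\qquad d^r:E^r_{s,c}\to E^r_{s-r,c+r-1},
\]
with edge map $\vartheta_\sG(X)$. It is natural in $A_X$ and in $\sG$.
\end{prop}

\begin{proof}
Let $\sG_0=\sG\in\sD$ be Chow connective. Choose inductively a map $\sF_s\to\sG_s$ from a free module that is surjective on $\pi_{[0]}$, and let $\sG_{s+1}$ be its fiber. Each $\sG_s$ is Chow connective by theorem~\ref{thm:HM}. The colimit of $\sG\to\Sigma^{1,0}\sG_1\to\Sigma^{2,0}\sG_2\to\cdots$ therefore has trivial homotopy groups, and so is zero. The fibers $\sG^{(s)}$ of $\sG\to\Sigma^{s+1,0}\sG_{s+1}$ form a cell structure.

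Conversely, a module with a cell structure lies in $\sD$. As $A_X$ is compact, the comparison map of a free module is an isomorphism, and the filtration gives a spectral sequence with $E^1_{s,c}=\MGL'_{[c]}(X)\otimes_\L P_s$ converging to $\sG'_{*,*}(X)$. It lies in the first quadrant by lemma~\ref{lem:vanish}. Taking $X=\Spec k$ shows that $\sG$ is Chow connective with $\pi_{[0]}\sG=H_0(P_\bullet)$. The edge map is induced by $\sF_0\to\sG$, so it is $\vartheta_\sG(X)$. Finally, $\sG/\sG^{(s)}$ has homotopy only in Chow degrees $>s$, so a map of modules with cell structures lifts to a filtered map. This gives the naturality in $\sG$.
\end{proof}

\begin{cor}\label{cor:Tate}
A Chow connective Tate weak module $\sE$ has free geometric part, and $\sE'_{[c]}=0$ on $\Sch/k$ for $c<0$.
\end{cor}

\begin{proof}
By lemma~\ref{lem:strict} we may replace $\sE$ with $\tE$. The only term of total degree $\le0$ in the spectral sequence is $E^2_{0,0}$.
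\end{proof}

\section{Even theories and their effective covers}\label{sec:even}
\subsection{Even theories}
By attaching cells of Chow degree $\ge2$ to $\MGL$, we obtain $\Lambda\in\sD$ with $\pi_{[0]}\Lambda=\L$ and $\pi_{[c]}\Lambda=0$ for $c\ne0$. Note that $\pi_{*,*}(\Lambda\wedge\MGL)=\Gamma$ lies in Chow degree zero. For $\sG\in\sD$ put $H_s(\sG)=\pi_{[s]}(\Lambda\wedge_\MGL\sG)$. If $\sG$ has a cell structure, the induced filtrations of $\Lambda\wedge_\MGL\sG$ and $\Lambda\wedge\sG$ give
\begin{equation}\label{eqn:H}
H_s(\sG)=H_s(P_\bullet),\qquad \pi_{[s]}(\Lambda\wedge\sG)=\Gamma\otimes_\L H_s(P_\bullet).
\end{equation}

\begin{definition}\label{def:even}
A weak module $\sE$ is {\em even} if it is Tate and Chow connective, and $\pi_{[s]}(\Lambda\wedge\sE)=0$ for $s>0$.
\end{definition}

Since $\pi_{[s]}(\Lambda\wedge\sE)=H_s(\tE)$, the last condition says that the complex $P_\bullet$ of $\tE$ is a free resolution of $\tilde N$. So for even $\sE$, the spectral sequence of $\tE$ reads
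\begin{equation}\label{eqn:UC}
E^2_{s,c}=B\otimes\Tor_s(\MGL'_{[c]}(X),N)\Longrightarrow B\otimes\sE'_{[s+c]}(X),
\end{equation}
with edge map $\id_B\otimes\vartheta_\sE(X)$. By \eqref{eqn:H}, a Chow connective $\sG\in\sD$ is even if and only if $H_s(\sG)=0$ for $s>0$.

\begin{ex}\label{ex:even}
1. Following \cite[definition 3.2]{Levine}, a weak module $\sE$ is {\em Landweber exact} if it is Tate, each $v_n$ acts injectively on $N/I(p,n)N$, and $\MGL^{*,*}(A)\otimes_\L N\to\sE^{*,*}(A)$ is bijective for compact $A$. Such an $\sE$ is even. Indeed, it is Chow connective by theorem~\ref{thm:HM}. Writing $\Lambda$ as a filtered colimit of finite Tate spectra and dualizing gives $\pi_{*,*}(\Lambda\wedge\sE)=\Gamma\otimes_\L N$, which lies in Chow degree zero.

2. Let $\sG$ be the quotient of $\MGL$ by a homogeneous regular sequence in $\L$, or a localization of such a quotient at homogeneous elements of $\L$. Then $H_s(\sG)$ is a localized Koszul homology group, and $\sG$ is even. This covers the spectra considered in \cite{LT}.
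\end{ex}

\begin{prop}\label{prop:one}
Let $\sE$ be even. In Chow degree one, the cokernel of $\vartheta_\sE(X)$ is $\Tor_1(\Omega_*(X),N)$ and its kernel is a quotient of $\Tor_2(\Omega_*(X),N)$.
\end{prop}

\begin{proof}
The terms of low degree in \eqref{eqn:UC} give an isomorphism $B\otimes\operatorname{coker}\cong B\otimes\Tor_1$ and a surjection $B\otimes\Tor_2\to B\otimes\ker$. They are $B$-linear by lemma~\ref{lem:strict}(4) and naturality. Now apply $\Z\otimes_B-$.
\end{proof}

\begin{lem}\label{lem:base}
Let $\sE$ be even and let $K$ be a rational function field over $k$. Then $\sE_K$ is even, with the same coefficient module.
\end{lem}

\begin{proof}
Each compact $A\in\SH(K)$ extends to a compact $A^U\in\SH(U)$ for some open subscheme $u:U\to\Spec k$ of affine space, and $[A,\sF_K]=\varinjlim_U[u_\sharp A^U,\sF]$ for all $\sF$. So pull-back preserves phantom maps, and $\sE_K$ is a Tate weak module. A cell structure on $\tE$ pulls back to one on $\tE_K$ with the same complex $P_\bullet$. We conclude by proposition~\ref{prop:ss}(1), \eqref{eqn:H} and lemma~\ref{lem:strict}(1).
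\end{proof}

\subsection{Effective covers}
\begin{prop}\label{prop:fq}
Let $\sE$ be a Chow connective Tate weak module with coefficients $N$, and let $q\in\Z$. Then $f_q\sE$ is Chow connective and Tate, with coefficients $N_{\ge q}$. If $\sE$ is even, so is $f_q\sE$.
\end{prop}

\begin{proof}
Let $\sD^{\ge q}\subset\sD$ be the localizing subcategory generated by the $\Sigma^{2n,n}\MGL$ with $n\ge q$, and $\sD^{<q}$ the one generated by the $\Sigma^{2n,n}H\Z$ with $n<q$. For $\sG\in\sD$, let $\sG^{\ge q}\to\sG$ be the $\sD^{\ge q}$-cover and $\sG^{<q}$ its cofiber. Both functors preserve colimits. We claim that $\sG^{<q}\in\sD^{<q}$, and that $\sG^{\ge q}$ is Chow connective if $\sG$ is.

By proposition~\ref{prop:ss}(1), it suffices to treat $\sG=\Sigma^{2n,n}\MGL$. The claim is clear for $n\ge q$, and we use descending induction on $n$. Let $J$ be the fiber of $\MGL\to H\Z$. The Koszul description of $H\Z$ in theorem~\ref{thm:HM} builds $J$, by extensions and a sequential colimit, from modules $\Sigma^{2m+c,m}\MGL$ with $m\ge1$, $c\ge0$. So the claim holds for $\Sigma^{2n,n}J$. For $n<q$ we have $(\Sigma^{2n,n}H\Z)^{\ge q}=0$, since motivic cohomology vanishes in negative weights. The claim for $\Sigma^{2n,n}\MGL$ follows.

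Objects of $\sD^{\ge q}$ are $q$-effective spectra and $f_q$ vanishes on $\sD^{<q}$, so $\sG^{\ge q}=f_q\sG$. Also $H_*(\MGL)=\L$ and $H_*(H\Z)=\Z$. Hence $H_*(\sG^{\ge q})$ lies in degrees $\ge q$ and $H_*(\sG^{<q})$ lies in degrees $<q$, and therefore
\[
H_s(f_q\sG)=H_s(\sG)_{\ge q}\quad\text{for all }s.
\]
Take $\sG=\tE$. We find that $f_q\tE$ is Tate and Chow connective, and that $\pi_{[0]}f_q\tE$ maps isomorphically to $\tilde N_{\ge q}$. If $\sE$ is even, \eqref{eqn:H} also gives $\pi_{[s]}(\Lambda\wedge f_q\tE)=0$ for $s>0$. All these properties pass from $f_q\tE\to\tE$ to its retract $f_q\sE\to\sE$.
\end{proof}

The proof also shows that $f_q\sE$ commutes with extension of the base field.

\section{Landweber exactness in a range}\label{sec:Landweber}
\begin{definition}
For a graded $\L$-module $N$ and $s\ge1$, let $\delta_s(N)\in\Z\cup\{\pm\infty\}$ be the infimum of the integers $m$ such that $\Tor_s(\L/I(p,n),N)_m\ne0$ for some prime $p$ and some $n\ge1$.
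\end{definition}

These $\Tor$ groups are the Koszul homology of $v_0,\ldots,v_{n-1}$ on $N$. By induction on $n$, $\delta_1(N)$ is the infimum of the $m$ for which one of the maps
\[
v_n:(N/I(p,n)N)_{m-p^n+1}\to(N/I(p,n)N)_m,\qquad n\ge0,
\]
is not injective. So $N$ is Landweber exact if and only if $\delta_1(N)=\infty$.

\begin{lem}\label{lem:Tor}
1. If $M$ is a graded comodule concentrated in degrees $\ge e$, then $\Tor_s(M,N)_m=0$ for $s\ge1$ and $m<e+\delta_s(N)$.\\
2. We have $\delta_1(N)\le\delta_2(N)\le\cdots$.
\end{lem}

\begin{proof}
The vanishing in (1) is preserved by extensions and filtered colimits. In a non-zero comodule that is bounded below, a non-zero element of lowest degree is primitive, so it generates a shift of $\L/J$ for an invariant ideal $J$. By transfinite induction we may thus take $M=\L/J$ and $e=0$. The ideal generated by the elements of $J$ of degree $\le r$ is invariant and finitely generated, so we may assume that $M$ is finitely presented. By Landweber's filtration theorem \cite{Landweber73,Landweber76}, $M$ then has a finite filtration whose quotients are shifts of $\L$ or of the $\L/I(p,n)$, $1\le n<\infty$. The shifts are non-negative, and (1) follows.

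For (2), apply (1) with $e=0$ to $\Tor_s(I(p,n),N)=\Tor_{s+1}(\L/I(p,n),N)$.
\end{proof}

\begin{lem}\label{lem:310}
If $R$ is a Landweber exact graded $\L$-module, then
\[
\delta_1(R_{\ge q})\ge q+3,\qquad\delta_2(R_{\ge q})\ge q+10.
\]
\end{lem}

\begin{proof}
Put $N=R_{\ge q}$. As $N\subset R$ and $N/p\subset R/p$, the element $p$ acts injectively on $N$ and $v_1$ acts injectively on $N/p$. So for $s\ge1$, the group $\Tor_s(\L/I(p,n),N)$ is zero if $n\le2$. For $n\ge3$ it is the $s$th Koszul homology of $v_2,\ldots,v_{n-1}$ on $N/(p,v_1)N$. This lies in degrees $\ge q+(p^2-1)$ for $s=1$, and in degrees $\ge q+(p^2-1)+(p^3-1)$ for $s=2$.
\end{proof}

\begin{ex}\label{ex:values}
The coefficient ring of $\kgl$ is $\Z[\beta]$, with $[2](t)=2t-\beta t^2$. At $p=2$ we have $\Z[\beta]/(2,v_1)=\mathbb F_2$, so the Koszul homology is an exterior algebra on classes of degrees $3,7,15,\ldots$, and both bounds are attained. The same computation gives the following values for the coefficients of other even theories.
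\[
\begin{array}{c|cccc}
&\kgl&H\Z&BP\langle n\rangle&K(n),\ n\ge2\\\hline
\delta_1&3&1&p^{n+1}-1&-\infty\\
\delta_2&10&4&p^{n+1}+p^{n+2}-2&-\infty
\end{array}
\]
\end{ex}

\section{Complements of generic hypersurfaces}\label{sec:generic}
Fix a prime $p$ and $n\ge1$, and let $P=\prod_{j=0}^{n-1}\P^{p^j}_k$. Let $V$ be the affine space of tuples $(g_0,\ldots,g_{n-1})$, where $g_j$ is a form of degree $p$ on $\P^{p^j}$, and let $K=k(V)$. The generic form $g_j$ defines a divisor $D_j\subset P_K$, which is smooth over $K$ by Bertini's theorem. With $t_j$ the hyperplane class of the $j$th factor, we have
\[
\Omega^*(P)=\Omega^*(P_K)=Q:=\L[t_0,\ldots,t_{n-1}]/(t_j^{p^j+1},\ 0\le j<n).
\]

\begin{lem}\label{lem:generic}
The $\L$-module $\Omega_*(D_j)$ is free, and its image in $Q$ is the ideal generated by $[p](t_j)$.
\end{lem}

\begin{proof}
We use the standard argument for the Chow groups of a generic hypersurface. The divisor $\{g_j=0\}\subset P\times V$ is a vector bundle over $P$, and $D_j$ is a filtered limit of open subschemes of it. By homotopy invariance, lemma~\ref{lem:vanish} and continuity, the pull-back $Q\to\Omega^*(D_j)$ is surjective. It kills $t_j^{p^j}$, since the hypersurface $\{g_j=0\}\subset\P_K^{p^j}$ has dimension $p^j-1$. So $\Omega^*(D_j)$ is generated by the monomials $t^e$ with $e_i\le p^i$ for all $i$ and $e_j<p^j$.

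By the projection formula, the push-forward of $t^e$ is $t^e\,[p](t_j)$. As $[p](t_j)$ is $t_j$ times a unit of $Q\otimes\Q$, these push-forwards are linearly independent over $\L$.
\end{proof}

To get a boundary with free cobordism, we move the divisors apart. Choose distinct points $\lambda_0,\ldots,\lambda_{n-1}\in\P^1(K)$ and put
\[
U_{p,n}=P_K\setminus\bigcup_jD_j,\qquad X_{p,n}=(P_K\times\P^1)\setminus\coprod_j\,(D_j\times\lambda_j).
\]

\begin{prop}\label{prop:summand}
Both $\Omega_*(U_{p,n})$ and $\Omega_*(X_{p,n})$ contain $\L/I(p,n)$, on a generator of degree zero, as a direct summand.
\end{prop}

\begin{proof}
Let $\bar Q=Q/([p](t_0),\ldots,[p](t_{n-1}))$. By localization and lemma~\ref{lem:generic}, we have $\Omega^*(U_{p,n})=\bar Q$ and $\Omega^*(X_{p,n})=Q\oplus\bar Qu$, where $u$ is the class of a rational point of $\P^1$. So it suffices to treat $\bar Q$, graded by dimension.

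Put $z_j=\prod_{i<j}t_i^{p^i}\in\bar Q$. We show by induction that $I(p,j)z_j=0$, the case $j=0$ being trivial. As $[p](t_j)\equiv v_jt_j^{p^j}$ modulo $I(p,j)Q$, we have
\[
v_jz_{j+1}=z_j\,[p](t_j)=0,
\]
which gives the inductive step. Thus $z_n$, which has dimension zero, defines a map $\L/I(p,n)\to\bar Q$. The same congruence shows that $[p](t_j)\in I(p,n)Q$ for $j<n$. Hence the coefficient of the monomial $z_n$, taken modulo $I(p,n)$, is a well-defined retraction $\bar Q\to\L/I(p,n)$.
\end{proof}

\begin{prop}\label{prop:fail}
Let $\sE$ be an even weak module over $K$ with coefficients $N$. Consider $\vartheta_\sE(X_{p,n})$ in bidegree $(2m+1,m)$.\\
1. If $\Tor_1(\L/I(p,n),N)_m\ne0$, it is not surjective.\\
2. If $\Tor_2(\L/I(p,n),N)_m\ne0$, it is not injective.
\end{prop}

\begin{proof}
Part (1) follows from propositions~\ref{prop:one} and~\ref{prop:summand}.

For (2), write $X=X_{p,n}$, $\bar X=P_K\times\P^1$ and $D=\bar X\setminus X$. Let $S$ be the image of $\partial:\MGL'_{[1]}(X)\to\Omega_*(D)$. In the exact sequence
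\[
0\to S\to\Omega_*(D)\to\Omega_*(\bar X)\to\Omega_*(X)\to0
\]
the modules $\Omega_*(D)$ and $\Omega_*(\bar X)$ are free. Hence
\[
\Tor_2(\Omega_*(X),N)=\ker(S\otimes_\L N\to\Omega_*(D)\otimes_\L N).
\]
By proposition~\ref{prop:summand}, this kernel contains some $\xi\ne0$ of degree $m$. Lift $\xi$ to $y\in\MGL'_{[1]}(X)\otimes_\L N$. Then $\partial\vartheta_\sE(y)=0$, so $\vartheta_\sE(y)$ is the restriction of some $w\in\sE'_{[1]}(\bar X)$. Since $\Omega_*(\bar X)$ is free, proposition~\ref{prop:one} gives $w=\vartheta_\sE(\bar y)$ for some $\bar y\in\MGL'_{[1]}(\bar X)\otimes_\L N$. The element $y-\bar y|_X$ lies in the kernel of $\vartheta_\sE(X)$. It is non-zero, because its image in $S\otimes_\L N$ is $\xi$.
\end{proof}

\section{The comparison map}\label{sec:comp}
\subsection{The geometric part}
\begin{lem}\label{lem:nec}
Let $\sE$ be a weak module. If $\vartheta_\sE$ is surjective in Chow degree zero on $\Sch/k$, then $\sE'_{[c]}=0$ on $\Sch/k$ for $c<0$. The same holds with $\Sm/k$ in place of $\Sch/k$.
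\end{lem}

\begin{proof}
Push-forward along the zero section $X\to X\times\A^1$ is zero. So \eqref{eqn:loc} gives exact sequences
\[
0\to\sE'_{[c]}(X\times\A^1)\to\sE'_{[c]}(X\times\G_m)\to\sE'_{[c-1]}(X)\to0.
\]
For $c=0$ the restriction map is surjective, by the hypothesis and lemma~\ref{lem:vanish}. Thus $\sE'_{[-1]}=0$, and we conclude by descending induction on $c$.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $\sE$ be a weak module over $k$.\\
1. If $\sE$ is Tate, it has free geometric part if and only if it is Chow connective.\\
2. If $k$ is perfect, $\sE$ has free geometric part if and only if the following hold for each integral $X\in\Sch/k$ with generic point $\eta$:
\begin{enumerate}
\item[i)] $\vartheta_\sE(\eta)$ is bijective in Chow degree zero;
\item[ii)] $\sE'_{[1]}(\eta)$ is generated by the images of $\vartheta_\sE(\eta)$ and of $\sE'_{[1]}(X)$.
\end{enumerate}
\end{thm}

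Omitting the image of $\sE'_{[1]}(X)$ from (ii) gives geometric Landweber exactness \cite[definition 3.7]{Levine}. That condition is strictly stronger, as $\MGL\oplus\Sigma^{1,0}\MGL$ shows.

\begin{proof}
Part (1) follows from corollary~\ref{cor:Tate} and lemma~\ref{lem:nec}.

For (2), we may assume by lemma~\ref{lem:strict} that $\sE$ is a module. Since $\Omega_*(X)\to\Omega_*(\eta)$ is surjective, (i) implies by noetherian induction that $\vartheta_\sE$ is surjective in Chow degree zero on $\Sch/k$. So we may assume this surjectivity for both implications. Then $\sE'_{[c]}=0$ for $c<0$, by lemma~\ref{lem:nec}.

Let $\sG\to\sE$ be the $\sD$-cover, which is an isomorphism on $\pi_{*,*}$, and let $\sC$ be its cofiber. The map $\vartheta_\sE$ factors through $\vartheta_\sG$. By corollary~\ref{cor:Tate}, in Chow degree zero it is identified with $\sG'_{[0]}\to\sE'_{[0]}$. It follows that $\sC'_{[c]}=0$ for $c\le0$. It also follows that $\vartheta_\sE(X)$ is injective in Chow degree zero if and only if $\sE'_{[1]}(X)\to\sC'_{[1]}(X)$ is surjective, and likewise for $\eta$.

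Assume (i) and (ii). The map $\sE'_{[1]}(\eta)\to\sC'_{[1]}(\eta)$ is surjective and kills the image of $\vartheta_\sE(\eta)$. So $\sE'_{[1]}(X)\to\sC'_{[1]}(\eta)$ is surjective for integral $X$. For any $X$, a class in $\sC'_{[1]}(X)$ can therefore be modified by a class from $\sE'_{[1]}(X)$ so as to vanish at a given generic point. It then comes from a proper closed subset. By noetherian induction $\sE'_{[1]}(X)\to\sC'_{[1]}(X)$ is surjective, so $\sE$ has free geometric part.

Conversely, assume that $\sE$ has free geometric part. Then (i) follows by passing to the limit. Both maps $\sE'_{[1]}(X)\to\sC'_{[1]}(X)\to\sC'_{[1]}(\eta)$ are surjective, the second because $\sC'_{[0]}=0$. So $\sE'_{[1]}(\eta)$ is generated by the images of $\sE'_{[1]}(X)$ and $\sG'_{[1]}(\eta)$, and it remains to prove (ii) for $\sG$. By proposition~\ref{prop:ss}, the map between the cokernels of $\vartheta_\sG(X)$ and $\vartheta_\sG(\eta)$ in Chow degree one is
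\[
H_1(\Omega_*(X)\otimes_\L P_\bullet)\to H_1(\Omega_*(\eta)\otimes_\L P_\bullet).
\]
This is surjective, as $\Omega_*(X)\to\Omega_*(\eta)$ is a split surjection by lemma~\ref{lem:vanish}.
\end{proof}

For the next result we recall Levine's description of the slice tower over an infinite perfect field \cite[theorems 7.1.1, 9.0.3]{LevineHC}. For a spectrum $\sF$, $r\ge0$ and $U\in\Sm/k$, the mapping spectrum $\operatorname{map}(U_+,f_r\sF)$ is the realization of the simplicial spectrum
\begin{equation}\label{eqn:HC}
n\mapsto\varinjlim_W\operatorname{map}\big((U\times\Delta^n)/(U\times\Delta^n\setminus W),\sF\big),
\end{equation}
compatibly with open immersions. Here $W$ runs over the closed subsets meeting $U\times F$ in codimension $\ge r$ for every face $F$ of $\Delta^n$.

\begin{thm}\label{thm:cover}
Let $\sE$ be a weak module with free geometric part and coefficients $N$. Suppose that $\sE$ is Tate, or that $k$ is infinite and perfect. Then for each $q\in\Z$, $f_q\sE$ has free geometric part, with coefficients $N_{\ge q}$.
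\end{thm}

\begin{proof}
The Tate case follows from theorem~\ref{thm:criterion}(1) and proposition~\ref{prop:fq}. In the other case, let $\sG\to\sE$ be the Tate cover, which is a weak module by remark~\ref{rem:cover}, and let $\sF$ be its fiber. By lemma~\ref{lem:nec} and corollary~\ref{cor:Tate}, $\sG'_{[c]}\to\sE'_{[c]}$ is an isomorphism for $c\le0$. So $\sF'_{[c]}=0$ for $c<0$, and the map $\sF'_{[0]}\to\sG'_{[0]}$ is zero. It suffices to prove these two statements for $f_q\sF\to f_q\sG$. Indeed, they give $(f_q\sG)'_{[0]}\cong(f_q\sE)'_{[0]}$, and the Tate case applies to $\sG$.

Fix $b$, and let $x$ be a point of dimension $d$. If $d\le b-q$, then \eqref{eqn:point} and the universal property of $f_q$ give $(f_q\sF)'_{*,b}(x)=\sF'_{*,b}(x)$. By \eqref{eqn:loc} it follows that $(f_q\sF)'_{*,b}(Z)=\sF'_{*,b}(Z)$ whenever $\dim Z\le b-q$. The same holds for $\sG$.

If $d>b-q$, we claim that $(f_q\sF)'_{a,b}(x)=0$ for $a\le2b$. Consider \eqref{eqn:HC} for the spectrum $\Sigma^{2(d-b),d-b}\sF$ and $r=q+d-b>0$, and pass to the colimit over the smooth open subsets $U\subset\bar x$. By \eqref{eqn:point}, our group is $\pi_{a-2b}$ of the realization. Each term of the simplicial spectrum is $(-1)$-connected. This follows by homotopy purity and induction on $W$, since $\sF$ is Chow connective over every finitely generated extension of $k$. The term $n=0$ vanishes in the colimit, since $r>0$. So the realization is $0$-connected, proving the claim.

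It follows that $(f_q\sF)'_{[c]}$ vanishes at all points, hence on $\Sch/k$, for $c<0$. It follows also that each class in $(f_q\sF)'_{2b,b}(X)$ comes from a closed subset $Z$ of dimension $\le b-q$. On such a $Z$, the map to $(f_q\sG)'_{2b,b}(Z)$ is $\sF'_{2b,b}(Z)\to\sG'_{2b,b}(Z)$, which is zero.
\end{proof}

\subsection{Arbitrary bidegrees}
\begin{thm}\label{thm:range}
Let $k$ be a field and $\sE$ an even weak module over $k$ with coefficients $N$. Let $a,b\in\Z$, and consider the comparison map in bidegree $(a,b)$.\\
1. If $a\le\max(2b,b+\delta_1(N))$, then $\vartheta_\sE(X)$ is bijective for all $X\in\Sch/k$.\\
2. If $a\le\max(2b,b+\delta_2(N))$, then $\vartheta_\sE(X)$ is injective for all $X\in\Sch/k$.\\
3. If the inequality in (1) fails, there are a rational function field $K$ over $k$ and a smooth rational $K$-variety $X$ for which $\vartheta_{\sE_K}(X)$ is not surjective. If the inequality in (2) fails, there are such $K$ and $X$ for which $\vartheta_{\sE_K}(X)$ is not injective.
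\end{thm}

By lemma~\ref{lem:base}, (1) and (2) hold with the same bounds over every rational function field over $k$. So (3) is their exact converse.

\begin{proof}
Put $c=a-2b$, so that $a-b=b+c$. For $c\le0$, (1) and (2) are corollary~\ref{cor:Tate}. For $c\ge1$ we use the spectral sequence \eqref{eqn:UC}. By lemmas~\ref{lem:vanish} and~\ref{lem:Tor}(1), and since $B$ lies in degrees $\ge0$, we have
\[
(E^2_{s,e})_b=0\qquad\text{for }s\ge1\text{ and }b+e<\delta_s(N).
\]
In Chow degree $c$, the cokernel of the edge map is filtered by subquotients of the $E^2_{s,c-s}$ with $s\ge1$. By lemma~\ref{lem:Tor}(2), these vanish in degree $b$ if $b+c\le\delta_1(N)$. The kernel is filtered by subquotients of the $E^2_{s,c-s+1}$ with $s\ge2$. These vanish in degree $b$ if $b+c\le\delta_2(N)$. As $\vartheta_\sE(X)$ is a direct summand of the edge map and $\delta_1(N)\le\delta_2(N)$, this proves (1) and (2).

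For (3), let $s\in\{1,2\}$ and suppose that $a>\max(2b,b+\delta_s(N))$. Call a bidegree {\em bad} if surjectivity (for $s=1$) or injectivity (for $s=2$) fails there for some $K$ and $X$ as in the statement. Choose $p$, $n$ and $m<a-b$ with $\Tor_s(\L/I(p,n),N)_m\ne0$. By lemma~\ref{lem:base} and proposition~\ref{prop:fail}, $(2m+1,m)$ is bad.

The set of bad bidegrees is stable under adding $(2,1)$: replace $X$ with $X\times\A^1$. It is also stable under subtracting $(1,1)$: replace $X$ with the $K(t)$-variety $X_{K(t)}$. To see this, let $U\subset\G_m$ be a non-empty open subset. The composite
\[
\A^1/\G_m\cong(U\cup\{0\})/U\to\Sigma^{1,0}U_+\to\Sigma^{1,0}(\G_m,1)
\]
is the standard equivalence, compatibly with shrinking $U$. Smash with $A_X$, take cohomology and pass to the limit over $U$. This exhibits the comparison map of $X$ in any bidegree $(a',b')$ as a retract of that of $X_{K(t)}$ in bidegree $(a'-1,b'-1)$.

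Finally, we have
\[
(a,b)=(2m+1,m)+(a-b-m-1)\cdot(2,1)-(a-2b-1)\cdot(1,1),
\]
where $a-b-m-1\ge0$ and $a-2b-1\ge0$. So $(a,b)$ is bad.
\end{proof}

\begin{cor}\label{cor:converse}
Let $\sE$ be an even weak module over $k$ and fix $c\ge1$. The following are equivalent.\\
1. The coefficient module $N$ is Landweber exact.\\
2. $\vartheta_\sE(X)$ is bijective in all bidegrees, for all $X\in\Sch/k$.\\
3. $\vartheta_\sE(X)$ is surjective in Chow degree $c$, for all $X\in\Sm/k$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:range}(1) shows that (1) implies (2), which clearly implies (3). A smooth scheme over a rational function field is a filtered limit of smooth $k$-schemes. So (3) implies the same statement over every rational function field, and theorem~\ref{thm:range}(3) forces $\delta_1(N)=\infty$.
\end{proof}

\begin{cor}\label{cor:main}
Let $\sE$ be a Landweber exact weak module over a field $k$, with coefficients $R$, and let $q\in\Z$. Then $f_q\sE$ has coefficients $R_{\ge q}$, and for each $X\in\Sch/k$ the map
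\[
\MGL'_{*,*}(X)\otimes_\L R_{\ge q}\to(f_q\sE)'_{*,*}(X)
\]
is bijective in bidegree $(a,b)$ if $a\le\max(2b,b+q+3)$, and injective if $a\le\max(2b,b+q+10)$.

For $\sE=\KGL$, surjectivity fails in each bidegree outside the first range, and injectivity fails in each bidegree outside the second, for a suitable smooth variety over a rational function field over $k$.
\end{cor}

\begin{proof}
By example~\ref{ex:even}(1) and proposition~\ref{prop:fq}, $f_q\sE$ is even with coefficients $R_{\ge q}$. Apply theorem~\ref{thm:range}, using lemma~\ref{lem:310} and example~\ref{ex:values}. For $\KGL$ the module $R_{\ge q}$ is $\beta^q\Z[\beta]$.
\end{proof}

In Chow degree one, we can also give the exact range for smooth varieties of a fixed dimension. We use a theorem of Sechin \cite{Sechin}. For $X$ smooth in characteristic zero, it says that each quotient of the (finite) topological filtration of $\Omega^*(X)$ is a filtered union of modules with a finite filtration whose factors are either free or of the form $\L/I(p,n)$, on a generator of codimension at least $d_n:=1+p+\cdots+p^{n-1}$.

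\begin{cor}
Let $k$ have characteristic zero, let $\sE$ be Landweber exact, and let $X\in\Sm/k$ have pure dimension $d$. The comparison map with target $(f_0\sE)^{2r-1,r}(X)$ is bijective if $r\le3$ or $r\ge d-2$, and so for all $r$ if $d\le6$. If $4\le r\le d-3$, surjectivity fails for $\kgl$ and some smooth $d$-fold over a rational function field over $k$.
\end{cor}

\begin{proof}
The case $r\ge d-2$ is corollary~\ref{cor:main}. Let $R$ be the coefficients of $\sE$ and put $N=R_{\ge0}$. For $r\le3$, proposition~\ref{prop:one} reduces us to showing that $\Tor_s(\Omega^*(X),N)$ lies in codimension $\ge4$ for $s=1,2$. By Sechin's theorem we may replace $\Omega^*(X)$ with $\L/I(p,n)$, on a generator of codimension $\ge d_n$. By the proof of lemma~\ref{lem:310}, we may assume that $n\ge s+2$. As $R$ is Landweber exact,
\[
\Tor_s(\L/I(p,n),N)=\Tor_{s+1}(\L/I(p,n),R/N).
\]
Since $R/N$ lies in degrees $\le-1$, the Koszul complex shows that this group lies in codimension at least
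\[
d_n+1-\sum_{i=n-s-1}^{n-1}(p^i-1)=s+2+d_{n-s-1}\ge4.
\]

For the last assertion, take $X=U_{2,3}\times\P^{r-4}\times\A^{d-r-3}$, noting that $U_{2,3}$ has dimension $7$. By proposition~\ref{prop:summand}, $\Omega_*(X)$ has a summand $\L/I(2,3)$ generated in degree $d-r-3$. Hence $\Tor_1(\Omega_*(X),\Z[\beta])_{d-r}\ne0$ by example~\ref{ex:values}, and proposition~\ref{prop:one} applies.
\end{proof}

\end{document}
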